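\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\ft{\mathfrak t}
\newcommand\fm{\mathfrak m}
\newcommand\fs{\mathfrak s}
\newcommand\fr{\mathfrak r}
\newcommand\fu{\mathfrak u}
\newcommand\fl{\mathfrak l}
\newcommand\fc{\mathfrak c}
\newcommand\fa{\mathfrak a}
\newcommand\fp{\mathfrak p}
\newcommand\ga{\widehat{\mathfrak g}}
\newcommand\ka{\widehat{\mathfrak k}}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
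\newcommand\half{\tfrac12}
\newcommand\vac{\mathrm{vac}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Com}{Com}

\begin{document}
\title[Double commutants and cosets at level one]{Double commutants of affine vertex algebras and cosets at level one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the vectors of coset conformal weight zero in the integrable modules
of an affine Lie algebra. We deduce that the double commutant of an affine
subalgebra of a lattice or affine vertex algebra is a simple current extension of
an affine vertex algebra, and we classify the maverick cosets at level one.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\g$ be a reductive complex Lie algebra, with a positive integer level attached
to each simple ideal, and let $\fk$ be a reductive subalgebra. Denote by
$V(\fk)\subset V(\g)$ the corresponding simple affine vertex algebras. On a unitary
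highest weight $\ga$-module $M$, the differences $L'_n=L_n^\g-L_n^\fk$ of the
Sugawara operators define the coset Virasoro algebra \cite{GKO}, which commutes
with $\ka$. We call the $\ka$-module $M^\vac=\ker L'_0$ the \emph{vacuum space} of
$M$. Two irreducible modules $L^\g(\Lambda)$, $L^\fk(\xi)$ form a
\emph{vacuum pair} if the second occurs in the vacuum space of the first.

Some vacuum pairs are always present. Choose Cartan subalgebras $\ft\subset\h$ of
$\fk\subset\g$, and identify weights with elements of $\h$ using the invariant form
given by the levels. If $\xi\in\ft$ is real and $\ad\xi$ has integer eigenvalues on
$\g$, then $(L^\g(\xi),L^\fk(\xi))$ is a vacuum pair made of two simple currents. We
call these pairs \emph{standard}. The field identification rule of \cite{G,MS,SY}
presumes that there are no others. A subalgebra $\fk$ having a nonstandard vacuum
pair is called \emph{maverick}, and so is its coset.

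At level one the problem is complicated by conformal embeddings, since different
subalgebras can have the same Sugawara vector. There is a largest reductive
subalgebra $\bar\fk$ with the same Sugawara vector as $\fk$, and we say that $\fk$
is \emph{closed} if $\bar\fk=\fk$. The vacuum space depends only on $\bar\fk$. The
restriction from $\bar\fk$ to $\fk$ is the branching problem for a conformal
embedding, for which we refer to \cite{KW1,KS,CKMP,KMPX}. So the case to understand
is that of closed subalgebras.

Write $\fk=\fk_0\oplus\bigoplus_{S>0}\fk_S$, where $\fk_0$ is the center and $\fk_S$
is simple, of level $a_S$ and dual Coxeter number $h^\vee_S$. Let $B$ be the function
of period one such that $B(t)=t(1-t)$ on $[0,1]$, and set
\begin{equation}\label{defb}
b_\fk(\xi)=\sum_{S>0}\frac{a_S}{a_S+h_S^\vee}\,\tr_{\fk_S}B(\ad\xi).
\end{equation}
Define $b_\g$ in the same way. The central result of the paper, proved as
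Theorem~\ref{main}, holds at all levels.

\begin{theorem}\label{A}
If $\fk$ is closed, then $L^\g(\Lambda)^\vac$ is the multiplicity free sum of the
modules $L^\fk(\xi)$, where $\xi$ runs over the extremal weights of $L^\g(\Lambda)$
which lie in the fundamental alcove of $\fk$ and satisfy $b_\fk(\xi)=b_\g(\xi)$.
\end{theorem}

The vacuum space of a vertex algebra is the double commutant of $V(\fk)$. We obtain
the following description of it (Theorem \ref{dc}).

\begin{theorem}\label{B}
Let $V$ be either $V(\g)$ or the vertex algebra of a positive definite even lattice,
with $\g=V_1$. For every reductive subalgebra $\fk$ of $\g$, the double commutant of
$V(\fk)$ in $V$ is an explicitly described simple current extension of $V(\bar\fk)$.
\end{theorem}

In particular an exotic extension of an affine vertex algebra, such as the mirror
extension of $V_2(sl(10))$ \cite{X3,DJX}, is never a commutant in $V$.

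We then use the equation $b_\fk=b_\g$ to classify the mavericks at level one.

\begin{theorem}\label{C}
Assume that all simple ideals of $\g$ have level one and that $\fk$ is closed.
\begin{enumerate}
\item If $\g$ is simply laced, then $\fk$ is not maverick.
\item If $\g$ is simple and not simply laced, then $\fk$ is maverick if and only if
it is a sum of ideals $\fk'\oplus\fk''$ with $\fk'$ as in Table 1. In the first row
we require moreover that $\fk''$ contain a real semisimple element whose eigenvalues
on $\C^{2n-2m}$ all lie in $\half+\Z$.
\end{enumerate}
\end{theorem}

\begin{center}
\begin{tabular}{l|l}
$\g$ & $\fk'$\\\hline
$so(2n+1)$, $n\ge2$ & $so(2m+1)$, $1\le m\le n$\\
$sp(2n)$, $n\ge3$ & $sp(2n)$, \ $sl(n)$, \ $so(n)$\\
$F_4$ & $F_4$, \ $C_3^1$, \ $A_2^2$, \ $A_1^8$\\
$G_2$ & $G_2$, \ $A_1^3$
\end{tabular}

\smallskip
{\small Table 1. Superscripts are Dynkin indices, and
$so(n)\subset sl(n)\subset gl(n)\subset sp(2n)$.}
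\end{center}

We also prove that no Kazama--Suzuki coset \cite{KaSu} is maverick
(Corollary~\ref{ks}). For the semisimple pairs covered by this corollary or by
Theorem~\ref{C}\,(1), we show that the obvious congruence is the only obstruction for
$L^\fk(\lambda)$ to occur in $L^\g(\Lambda)$ (Theorem~\ref{branch}). For simple $\g$ at
higher level, Theorem \ref{A} reduces the search for mavericks to the equation
$b_\fk=b_\g$, whose solutions are not listed here.

Vacuum pairs were introduced by Kac and Wakimoto \cite{KW1,KW2}. They showed that
these pairs control the asymptotics of branching functions, and they studied the
case of tensor products. Dunbar and Joshi \cite{DJ} found the first mavericks, at
level two, and proposed a classification which turned out to be incomplete
\cite{FSS}. The classification is recorded as an open problem in \cite{FFRS}; see
\cite{MRS} for a recent discussion. The work closest to ours is that of Pedrini,
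Schweigert and Walcher \cite{PSW}, who produced mavericks at level one from an
intermediate conformal embedding $\fk\subsetneq\bar\fk$. Theorem \ref{C} shows that
in simply laced types every maverick at level one arises in this way, and it finds
all the remaining ones in the other types. Examples of the latter kind occur among
the dualities of \cite{CGS}. Double commutants enter the theories of cosets
developed in \cite{X1,X2,DRX}. For instance, the Kac--Wakimoto hypothesis is proved
in \cite{DRX} for rational cosets such that $V(\fk)$ is its own double commutant.
Theorem \ref{B} says exactly when this equality holds.

Our method comes from the paper \cite{KMPX} of Kac, M\"oseneder Frajria, Papi and Xu
on intermediate algebras of conformal embeddings. There a highest weight vector of
the intermediate algebra is multiplied by its dual. The weight one coefficient of the
product has to lie in $\fk$, and this forces the vector to generate a simple current.
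That argument uses explicit fermionic formulas for highest weight vectors, which are
not available for a general coset. We replace them by an energy inequality. It lets
us pass from an unknown vacuum vector to extremal vectors, and we apply the weight
one argument a second time to these. No rationality property of the coset is assumed.

The plan is as follows. Section \ref{lattice} explains the argument for lattice
vertex algebras. Section \ref{prel} collects the facts we need on affine vertex
algebras and conformal embeddings. The weight one argument and the energy inequality
are in Section \ref{mom}. Theorems \ref{A}, \ref{B} and \ref{C} are proved in
Sections \ref{dec}, \ref{double} and \ref{one} respectively. Section \ref{br} deals
with branching rules.

\subsubsection*{Notational conventions}
We fix a compact real form of $\g$ and let $x\mapsto x^*$ be the antilinear map equal
to $-1$ on it. An element is \emph{real} if $x^*=x$. By a \emph{reductive subalgebra}
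we mean a subalgebra stable under $*$. Every semisimple subalgebra is conjugate to
one of these. The \emph{normalized form} of a simple Lie algebra is the invariant
form for which long roots have square length $2$.

\section{The lattice case}\label{lattice}
This section is an outline of the proof of Theorem \ref{B} for a lattice vertex
algebra $V=V_\Gamma$. Complete proofs of the general statements are given later.

Put $\g=V_1$ and $\h=\C\otimes\Gamma$, and let $\fk$ be closed, with $\ft\subset\h$.
Then $W=V^\vac$ is a vertex subalgebra with $W_1=\fk$. Let $v\in W$ be a unit highest
weight vector for $\ka$, of weight $\xi\in\ft$. We want to show that $\xi\in\Gamma$.
This implies that $\ad\xi$ has integer eigenvalues, so that $L^\fk(\xi)$ is a simple
current.

The weight one coefficient in the product of $v$ with its conjugate is, up to sign,
the element $\mu(v)\in\g$ defined by $(\mu(v),x)=\langle v,x_0v\rangle$. It lies in
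$W_1=\fk$, hence it equals $\xi$. Write $v=\sum_{\eta\in\Gamma}v_\eta$ as a sum of
$\h$-weight vectors and set $p_\eta=\|v_\eta\|^2$. Then $\sum p_\eta\eta=\xi$.

Now replace $v$ by the mixture of the vectors $e^\eta$ with probabilities $p_\eta$.
The mean value of $\mu$ is still $\xi$. The mean value of $L_0$ has not increased,
because we have only removed oscillators. On the other hand, by
Proposition~\ref{energy}, no mixture for which the mean value of $\mu$ is $\xi$ has a
smaller mean value of $L_0^\fk$ than $v$. Since $L_0=L_0^\fk+L_0'$ and $L_0'\ge0$, we
get $e^\eta\in W$ whenever $p_\eta>0$. The first step, applied to $e^\eta$, now gives
$\eta=\mu(e^\eta)\in\fk\cap\h=\ft$. As $\eta$ and $\xi$ have the same projection to
$\ft$, we conclude that $\xi=\eta\in\Gamma$.

\section{Affine vertex algebras}\label{prel}
\subsection{Unitary modules}
Our general reference is \cite{K}. We encode the levels in an invariant symmetric
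form $(\cdot,\cdot)$ on $\g$, negative definite on the compact form. Its restriction
to each simple ideal is a positive integer multiple of the normalized form, and this
integer is the level of the ideal. Thus
\[
[x_m,y_n]=[x,y]_{m+n}+m\,\delta_{m,-n}(x,y).
\]
The restriction of the form to a reductive subalgebra $\fk$ has the same properties,
so everything in this subsection applies to $\fk$ as well. Set $h_S=h^\vee_S/a_S$ for
$S>0$ and $h_0=0$. The Killing form of $\fk_S$ is $2h_S(\cdot,\cdot)$. The Sugawara
vector and its central charge are
\[
\omega_\fk=\sum_{S\ge0}\frac1{2(1+h_S)}\sum_x :x\,x^*:,\qquad
c(\fk)=\sum_{S\ge0}\frac{\dim\fk_S}{1+h_S},
\]
where $x$ runs over a basis of $\fk_S$ orthonormal for the Hermitian form $(x,y^*)$.
Note that $1/(1+h_S)$ is the coefficient appearing in \eqref{defb}.

Choose $*$-stable Cartan subalgebras $\ft\subset\h$, and let $\ft_\R\subset\h_\R$ be
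their sets of real elements. We identify $\xi\in\h_\R$ with the weight $(\xi,\cdot)$,
while roots are kept as linear functions. Let $Q^\vee\subset\h_\R$ be the coroot
lattice, and set
\[
P=\{\xi\in\h_\R\mid(\xi,Q^\vee)\subset\Z\},\qquad
P^\vee=\{\xi\in\h_\R\mid\alpha(\xi)\in\Z\text{ for all roots }\alpha\}.
\]
Since $(\xi,\alpha^\vee)=\half(\alpha^\vee,\alpha^\vee)\alpha(\xi)$, we have
$P^\vee\subset P$. Equality holds if all simple ideals are simply laced and of level
one. The fundamental alcove $\mathcal A_\g\subset\h_\R$ is defined by
$0\le\alpha(\xi)\le1$ for all positive roots. We write $Q^\vee_\fk$, $P^\vee_\fk$,
$\mathcal A_\fk$ for the corresponding subsets of $\ft_\R$. Then
$Q^\vee_\fk\subset Q^\vee$ and $P^\vee\cap\ft\subset P^\vee_\fk$.

The irreducible unitary highest weight modules are the $L^\g(\Lambda)$ with
$\Lambda\in P\cap\mathcal A_\g$, and $V(\g)=L^\g(0)$. The adjoint of $x_n$ is
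$x^*_{-n}$. Every $\ka$-submodule of $L^\g(\Lambda)$ which is graded by conformal
weight is a direct sum of modules $L^\fk(\xi)$.

The \emph{extremal weights} of $L^\g(\Lambda)$ are the points $\xi$ of the orbit of
$\Lambda$ under the affine Weyl group $W\ltimes Q^\vee$. For such $\xi$ we also write
$L^\g(\xi)$ for $L^\g(\Lambda)$, and we let $u_\xi$ be a unit extremal vector of
weight $\xi$. It spans the space of vectors having its $\h$-weight and its conformal
weight. We use two properties of these vectors.

First, for $u=u_\xi$ and $x\in\g$,
\begin{equation}\label{ext}
x_nu=\delta_{n,0}(\xi,x)\,u\qquad\text{whenever }[\xi,x]=tx\text{ and }n+t\ge0.
\end{equation}
Indeed, an extremal vector is killed by the positive imaginary root spaces, and by
the real root spaces whose coroot is nonnegative on its weight.

Second, if $L^\g(\Lambda)$ has a nonzero vector of $\h$-weight $\nu$ and conformal
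weight $\Delta$, then there are finitely many extremal weights $\eta_i$ and numbers
$p_i>0$ such that
\begin{equation}\label{hull}
\sum p_i=1,\qquad\sum p_i\eta_i=\nu,\qquad\sum p_i\Delta_{u_{\eta_i}}\le\Delta .
\end{equation}
Here $\Delta_u$ is the conformal weight of $u$. For simple $\g$ this holds because
the affine weights of an integrable highest weight module lie in the convex hull of
the orbit of the highest weight \cite[Proposition 11.3]{K}. It is obvious for abelian
$\g$, and the general case follows by taking tensor products.

The modules $L^\g(\xi)$ with $\xi\in P^\vee$ are the \emph{special simple currents}.
They are indexed by $P^\vee/Q^\vee$, and their fusion rules are given by the addition
of this group (see \cite[\S4.1]{KMPX}). The extremal weights of such a module form
the coset $\xi+Q^\vee$.

\subsection{Vacuum vectors}
\begin{lemma}\label{pos}
Let $\fk\subset\fm$ be reductive subalgebras of $\g$, and let
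$L'_n=L_n^\fm-L_n^\fk$ act on $L^\g(\Lambda)$. Then $L'_0$ is diagonalizable with
nonnegative eigenvalues, and $\ker L'_0=\ker L'_{-1}\subset\ker L_1'$. Moreover
$c(\fk)\le c(\fm)$, with equality if and only if $\omega_\fk=\omega_\fm$.
\end{lemma}
\begin{proof}
The $L'_n$ define a unitary representation of the Virasoro algebra of central charge
$c(\fm)-c(\fk)$, commuting with $\ka$ \cite{GKO}. The operator $L'_0$ is self-adjoint
and preserves the finite-dimensional eigenspaces of $L_0^\g$. We have
\begin{equation}\label{norm}
\|L'_{-1}v\|^2=2\langle v,L'_0v\rangle+\|L'_1v\|^2.
\end{equation}
Let $v$ be an eigenvector with eigenvalue $d$, and let $n$ be maximal such that
$(L_1')^nv\ne0$. Applying \eqref{norm} to this vector gives $d-n\ge0$. So $d\ge0$,
and $d=0$ implies $L'_1v=0$. The equality of the kernels follows from \eqref{norm}.
Finally, $2\|\omega_\fm-\omega_\fk\|^2=c(\fm)-c(\fk)$.
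\end{proof}

From now on $L'_n=L_n^\g-L_n^\fk$. By Lemma \ref{pos}, a vacuum vector for $\fk$ is a
vacuum vector for every larger reductive subalgebra.

\subsection{Conformal embeddings and closed subalgebras}
Identify $\g$ with $V(\g)_1$. Let $C_S$ be the Casimir element of $\fk_S$ relative to
$(\cdot,\cdot)$, and set $D_\fk=\sum_SC_S/(2(1+h_S))$. On vectors killed by the
positive modes of $\fk$, the operator $L_0^\fk$ acts as $D_\fk$. Hence
\begin{equation}\label{wtone}
L'_0=0\ \text{ on }\fk,\qquad L_0'=1-D_\fk\ \text{ on }\fk^\perp .
\end{equation}

\begin{defi}
The closure of $\fk$ is $\bar\fk=\{x\in\g\mid L'_0x=0\}$. We say that $\fk$ is closed
if $\bar\fk=\fk$.
\end{defi}

\begin{lemma}\label{closure}
The space $\bar\fk$ is the largest reductive subalgebra whose Sugawara vector is
$\omega_\fk$, and it is closed. A semisimple ideal of a closed subalgebra is closed.
\end{lemma}
\begin{proof}
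The space $V(\g)^\vac$ is the kernel of the derivation $L'_{-1}$, so it is a vertex
subalgebra. Therefore $\bar\fk$ is a Lie subalgebra. It is $*$-stable by
\eqref{wtone}. The vector $\omega_{\bar\fk}-\omega_\fk$ lies in $V(\g)^\vac$, so
$L_0^\fk$ multiplies it by $2$. It also commutes with $V(\fk)$, so $L_0^\fk$ kills
it. Hence $\omega_{\bar\fk}=\omega_\fk$. The closure of a subalgebra contains it and
depends only on its Sugawara vector. This proves the first statement.

If $\fr$ is a semisimple ideal of a closed $\fk$, then $\bar\fr\subset\fk$ by
Lemma~\ref{pos}. Since $D_\fr=0$ on $\fk\cap\fr^\perp$, formula \eqref{wtone} gives
$\bar\fr=\fr$.
\end{proof}

The next lemma is well known (cf. \cite{AGO}). We include a proof.

\begin{lemma}\label{conf}
Let $\fk\subset\fm$ be reductive subalgebras with $\omega_\fk=\omega_\fm$. Then $\fk$
is the direct sum of the center of $\fm$ and of its intersections with the simple
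ideals $\fs$ of $\fm$, and $\omega_{\fk\cap\fs}=\omega_\fs$. If $\fs\not\subset\fk$,
then $\fs$ has level one and lies in a simple ideal of $\g$.
\end{lemma}
\begin{proof}
Let $\tilde\fk$ be the direct sum of the projections of $\fk$ to the center and to
the simple ideals of $\fm$. Then $\fk\subset\tilde\fk\subset\fm$, so the three central
charges are equal. The center of $\tilde\fk$ contains $\fk_0$. Each simple ideal
$\fk_S$ is replaced in $\tilde\fk$ by copies of itself whose levels add up to $a_S$.
The function $a\mapsto a/(a+h^\vee_S)$ is strictly subadditive for $a>0$, so
$c(\fk)=c(\tilde\fk)$ forces $\fk=\tilde\fk$. Comparing central charges summand by
summand gives the first statement.

Suppose that $\fs$ has level $a\ge2$. Then its adjoint module is the top component of
a unitary module, of conformal weight $h^\vee/(a+h^\vee)<1$. By Lemma~\ref{pos}, all
eigenvalues of $D_{\fk\cap\fs}$ on $\fs$ are less than $1$. By \eqref{wtone},
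$\fk\cap\fs$ is closed in $\fs$, so it equals $\fs$. Finally, the level of $\fs$ is
the sum of the levels of its nonzero projections to the simple ideals of $\g$. If it
is one, there is only one such projection.
\end{proof}

\section{Moments and an energy inequality}\label{mom}
\begin{defi}
The moment of a unit vector $v\in L^\g(\Lambda)$ is the real element $\mu(v)\in\g$
such that $(\mu(v),x)=\langle v,x_0v\rangle$ for all $x\in\g$.
\end{defi}

The following lemma is the form taken here by the weight one argument of
\cite[\S2 and \S7]{KMPX}.

\begin{lemma}\label{key}
Let $\fk$ be closed and $u,v\in L^\g(\Lambda)^\vac$. Then $\langle u,x_nv\rangle=0$
for all $x\in\fk^\perp$ and $n\in\Z$. In particular, the moment of a unit vacuum
vector lies in $\fk$.
\end{lemma}
\begin{proof}
For $y\in\g$ the commutator formula gives
\[
[L'_{-1},Y(y,z)]=Y(L'_{-1}y,z),\qquad [L'_0,Y(y,z)]=zY(L'_{-1}y,z)+Y(L'_0y,z).
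\]
Hence $Y(L'_0y,z)=[L'_0-zL'_{-1},Y(y,z)]$. By Lemma \ref{pos}, $u$ and $v$ are killed
by $L'_0$ and $L'_{\pm1}$, so $\langle u,Y(L'_0y,z)v\rangle=0$. Since $\fk$ is closed,
$L'_0$ maps $\g$ onto $\fk^\perp$.
\end{proof}

For a real element $\xi\in\fk$ set
\[
E_\fk(\xi)=\half(\xi,\xi)+\tfrac14\,b_\fk(\xi).
\]
Say that a vector $u$ is \emph{$\xi$-extremal for $\fk$} if it satisfies \eqref{ext}
for $x\in\fk$. If $u$ is such a unit vector, then
\begin{equation}\label{proj}
\langle u,x_0u\rangle=(\xi,x)\qquad\text{for all }x\in\fk .
\end{equation}
This is immediate when $[\xi,x]=tx$ with $t\ge0$, and it follows for $t<0$ by taking
adjoints. In particular $\mu(u_\xi)=\xi$.

The next result is related to the inequality of Kac and Peterson for the weights of
an integrable module \cite[Theorem 13.11]{K}. It is essential for us that it applies
to mixtures of arbitrary vectors.

\begin{prop}\label{energy}
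Let $v_i\in L^\g(\Lambda)$ be finitely many unit vectors, let $p_i>0$ with
$\sum p_i=1$, and put $\varphi(T)=\sum p_i\langle v_i,Tv_i\rangle$. Let $\xi\in\fk$
be the real element such that $\varphi(x_0)=(\xi,x)$ for all $x\in\fk$. Then
\[
\varphi(L_0^\fk)\ge E_\fk(\xi),
\]
with equality if and only if every $v_i$ is $\xi$-extremal for $\fk$.
\end{prop}
\begin{proof}
In each $\fk_S$, $S\ge0$, choose an orthonormal basis of eigenvectors of $\ad\xi$.
Then $L_0^\fk=\sum_S\frac1{2(1+h_S)}\sum_xN(x)$, where $x$ runs over the basis of
$\fk_S$ and
\[
N(x)=\half(x_0^*x_0+x_0x_0^*)+\sum_{n>0}(x^*_{-n}x_n+x_{-n}x_n^*).
\]
Fix a basis element $x$, with $[\xi,x]=tx$. Consider the nonnegative numbers
\[
f_n=\sum_i p_i\|x_nv_i\|^2,\qquad f'_n=\sum_i p_i\|x^*_{-n}v_i\|^2,\qquad
r_n=\min(f_n,f_n').
\]
We have
\[
f'_n-f_n=\varphi([x_n,x^*_{-n}])=(\xi,[x,x^*])+n=t+n .
\]
Since $\varphi(N(x))=\half(f_0+f'_0)+\sum_{n>0}(f_n+f'_{-n})$, it follows that
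\begin{equation}\label{N}
\varphi(N(x))=\sum_{n\in\Z}r_n+\frac{|t|}2+\sum_{n>0}\max(|t|-n,0)
=\sum_{n\in\Z}r_n+\frac{t^2+B(t)}2 .
\end{equation}
To check the last equality, write $|t|=m+s$ with $m\in\Z$ and $0\le s<1$. On both
sides the terms not involving the $r_n$ add up to $\half m^2+ms+\half s$.

If $t\ne0$ then $(\xi,x)=0$. If $t=0$ then
\[
r_0=f_0=|(\xi,x)|^2+\sum_ip_i\|x_0v_i-(\xi,x)v_i\|^2 .
\]
In both cases $R(x)=\sum_nr_n-|(\xi,x)|^2$ is nonnegative. Let $\xi_S$ be the
component of $\xi$ in $\fk_S$. Summing over the basis of $\fk_S$, we have
$\sum t^2=2h_S(\xi_S,\xi_S)$ and $\sum|(\xi,x)|^2=(\xi_S,\xi_S)$. So \eqref{N} gives
\[
\sum_x\varphi(N(x))=(1+h_S)(\xi_S,\xi_S)+\half\tr_{\fk_S}B(\ad\xi)+\sum_xR(x).
\]
Dividing by $2(1+h_S)$ and summing over $S$ proves the inequality.

Equality means that all $R(x)$ vanish. For $n+t\ge0$ we have $r_n=f_n$, and the
corresponding condition is \eqref{ext} for $x$, $n$ and all the $v_i$. For $n+t<0$ we
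have $r_n=f'_n$, and the condition is \eqref{ext} for $x^*$, $-n$ and all the $v_i$.
\end{proof}

\begin{cor}\label{mono}
For $\xi\in P$, the conformal weight of $u_\xi$ is $E_\g(\xi)$. If
$\xi\in P\cap\ft$ and $\fk\subset\fm\subset\g$ with $\fm$ reductive, then
\[
b_\fk(\xi)\le b_\fm(\xi)\le b_\g(\xi),
\]
and $u_\xi$ is a vacuum vector for $\fk$ if and only if $b_\fk(\xi)=b_\g(\xi)$.
\end{cor}
\begin{proof}
The vector $u_\xi$ is $\xi$-extremal for every reductive subalgebra $\fm$ containing
$\xi$. By \eqref{proj} and Proposition \ref{energy},
$\langle u_\xi,L_0^\fm u_\xi\rangle=E_\fm(\xi)$. Now apply Lemma~\ref{pos}.
\end{proof}

\section{Decomposition of the vacuum space}\label{dec}
Set
\[
\Sigma(\fk)=\{\xi\in P\cap\ft\mid b_\fk(\xi)=b_\g(\xi)\}.
\]
This set contains $P^\vee\cap\ft$, where both functions vanish.

\begin{theorem}\label{main}
Let $\fk$ be closed. Then
\[
L^\g(\Lambda)^\vac=
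\bigoplus_{\substack{\xi\in\Sigma(\fk)\cap\mathcal A_\fk\\
\xi\in(W\ltimes Q^\vee)\Lambda}}L^\fk(\xi),
\]
and the highest weight vector of the summand $L^\fk(\xi)$ is the extremal vector
$u_\xi$ of $L^\g(\Lambda)$.
\end{theorem}
\begin{proof}
Let $\xi$ be as in the sum. By Corollary \ref{mono}, $u_\xi$ is a vacuum vector. The
eigenvalues of $\ad\xi$ on $\fk$ lie in $[-1,1]$, and they are nonnegative on the
positive root spaces. So \eqref{ext} shows that $u_\xi$ is a highest weight vector
for $\ka$, of weight $\xi$.

Conversely, let $v\in L^\g(\Lambda)^\vac$ be a unit highest weight vector for $\ka$,
of weight $\xi\in\mathcal A_\fk$. It is $\xi$-extremal for $\fk$, so
\[
L_0^\g v=L_0^\fk v=E_\fk(\xi)v .
\]
By Lemma \ref{key} we have $\mu(v)\in\fk$, and then \eqref{proj} gives $\mu(v)=\xi$.

Write $v=\sum_\nu v_\nu$ as a sum of $\h$-weight vectors. They all have conformal
weight $E_\fk(\xi)$. Pairing $\mu(v)$ with $\h$ gives $\sum\|v_\nu\|^2\nu=\xi$. Apply
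\eqref{hull} to each $v_\nu$ and average. We obtain extremal weights $\eta_i$ of
$L^\g(\Lambda)$ and numbers $p_i>0$ with
\[
\sum p_i=1,\qquad\sum p_i\eta_i=\xi,\qquad\sum p_iE_\g(\eta_i)\le E_\fk(\xi).
\]
Put $\varphi(T)=\sum p_i\langle u_{\eta_i},Tu_{\eta_i}\rangle$. As
$\mu(u_{\eta_i})=\eta_i$, we have $\varphi(x_0)=(\xi,x)$ for all $x$. By
Proposition~\ref{energy} and Lemma \ref{pos},
\begin{equation}\label{chain}
E_\fk(\xi)\ge\varphi(L_0^\g)=\varphi(L_0^\fk)+\varphi(L_0')\ge E_\fk(\xi).
\end{equation}
Hence each $u_{\eta_i}$ is a vacuum vector and is $\xi$-extremal for $\fk$.

We now use Lemma \ref{key} a second time. It shows that $\eta_i=\mu(u_{\eta_i})$ lies
in $\fk$, so $\eta_i=\xi$ by \eqref{proj}. Thus $\xi$ is an extremal weight of
$L^\g(\Lambda)$. Moreover \eqref{chain} reads $E_\g(\xi)=E_\fk(\xi)$, that is,
$\xi\in\Sigma(\fk)$.

Finally, $v$ has moment $\xi$ and conformal weight $E_\g(\xi)$. By
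Proposition~\ref{energy}, applied to $\g$ itself, $v$ is $\xi$-extremal for $\g$. In
particular it has $\h$-weight $\xi$. It has the same conformal weight as $u_\xi$, so
it is a multiple of $u_\xi$.
\end{proof}

\begin{cor}\label{crit}
A closed subalgebra $\fk$ is maverick if and only if
$\Sigma(\fk)\not\subset P^\vee$.
\end{cor}
\begin{proof}
If $\Sigma(\fk)\subset P^\vee$, all vacuum pairs are standard by Theorem \ref{main}.
If $\xi\in\Sigma(\fk)\setminus P^\vee$, then $u_\xi$ is a vacuum vector in
$L^\g(\xi)$, which is not a special simple current.
\end{proof}

\section{Double commutants}\label{double}
Let $\Gamma$ be a group with $Q^\vee\subset\Gamma\subset P^\vee$. Let $V$ be a simple
vertex algebra with conformal vector $\omega_\g$, containing $V(\g)$, such that
\begin{equation}\label{V}
V=\bigoplus_{\xi\in\Gamma/Q^\vee}L^\g(\xi).
\end{equation}
For $\Gamma=Q^\vee$ this is $V(\g)$. By the Frenkel--Kac construction, the vertex
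algebra of a positive definite even lattice $\Gamma$ has this form, with $\g=V_1$.
Write $\Com(A)$ for the commutant in $V$ of a subalgebra $A$.

\begin{theorem}\label{dc}
Let $\fk$ be any reductive subalgebra of $\g$, and choose $\h$ so that it contains a
Cartan subalgebra $\bar\ft$ of $\bar\fk$. Then
\begin{equation}\label{dcf}
\Com(\Com(V(\fk)))=
\bigoplus_{\xi\in(\Gamma\cap\bar\ft)/Q^\vee_{\bar\fk}}L^{\bar\fk}(\xi),
\end{equation}
and this is a simple current extension of $V(\bar\fk)$. In particular, $V(\fk)$ is its
own double commutant if and only if $\fk$ is closed and $\Gamma\cap\ft=Q^\vee_\fk$.
\end{theorem}
\begin{proof}
By \cite[Theorems 5.1 and 5.2]{FZ}, $\Com(V(\fk))$ has conformal vector
$\omega_\g-\omega_\fk$, and its commutant is $\ker L'_{-1}$. This kernel is $V^\vac$
by Lemma \ref{pos}. By Lemma \ref{closure} we may assume that $\fk$ is closed.

The extremal weights of the summands in \eqref{V} are the elements of $\Gamma$, each
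occurring once, and $\Gamma\cap\ft\subset\Sigma(\fk)$. By Theorem \ref{main}, $V^\vac$
is the sum of the $L^\fk(\xi)$ with $\xi\in\Gamma\cap\mathcal A_\fk$. We have
$Q^\vee_\fk\subset\Gamma\cap\ft\subset P^\vee_\fk$, and each class of
$P^\vee_\fk/Q^\vee_\fk$ meets $\mathcal A_\fk$ in one point. This proves \eqref{dcf}.

The summands are pairwise nonisomorphic special simple currents. By their fusion
rules, \eqref{dcf} is a grading by the group $(\Gamma\cap\ft)/Q^\vee_\fk$. A nonzero
ideal of $V^\vac$ contains some $L^\fk(\xi)$. The product of this summand with
$L^\fk(-\xi)$ lies in $V(\fk)$, and it is nonzero because $V$ is simple
\cite[Lemma 3.1]{KMPX}. So the ideal contains $V(\fk)$, and $V^\vac$ is simple.
\end{proof}

\begin{cor}\label{exotic}
Let $U=\Com(A)$, where $A$ is any vertex subalgebra of $V$. Suppose that $U$ contains
$V(\fk)$ for a reductive subalgebra $\fk$, and that $L_0^\fk=L_0^\g$ on $U$. Then $U$
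is the simple current extension \eqref{dcf} of $V(\bar\fk)$.
\end{cor}
\begin{proof}
By assumption $U\subset V^\vac$. Since $A\subset\Com(V(\fk))$, we also have
$U\supset\Com(\Com(V(\fk)))=V^\vac$.
\end{proof}

\begin{example}
The mirror extension of $V_2(sl(10))$ is obtained by adding the module with highest
weight $\omega_3+\omega_7$, which has conformal weight $2$ and is not a simple current
\cite{X3,DJX}. Its weight one space is $sl(10)$. By Corollary~\ref{exotic}, it is not
isomorphic, as a graded vertex algebra, to a commutant in any lattice vertex algebra
or in any $V(\g)$.
\end{example}

\section{Maverick cosets at level one}\label{one}
\subsection{Reduction to simple ideals}
Fix $\xi\in\Sigma(\fk)$. Call a simple ideal of $\g$ or of $\fk$ \emph{active} if
$\ad\xi$ has a noninteger eigenvalue on it. Only active ideals contribute to
\eqref{defb}. Denote by $\g_i$ the simple ideals of $\g$, and by $\xi_i$ the component
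of $\xi$ in $\g_i$.

\begin{lemma}\label{split}
Every active ideal of $\fk$ lies in a simple ideal of $\g$. For each $i$,
\begin{equation}\label{eqi}
b_{\g_i}(\xi_i)=\sum_{\fk_S\subset\g_i}\frac{\tr_{\fk_S}B(\ad\xi)}{1+h_S}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\fm_i$ be the projection of $\fk$ to $\g_i$, and let $\fm$ be the sum of the
$\fm_i$ and of the center of $\g$. By Corollary \ref{mono},
$b_\fk(\xi)=b_\fm(\xi)=b_\g(\xi)$. If the projections of $\fk_S$ have levels
$a_{S,i}\ge0$, then $a_S=\sum_ia_{S,i}$, and
\[
0=b_\fm(\xi)-b_\fk(\xi)=\sum_{S>0}
\Big(\sum_i\frac{a_{S,i}}{a_{S,i}+h_S^\vee}-\frac{a_S}{a_S+h^\vee_S}\Big)
\tr_{\fk_S}B(\ad\xi).
\]
By strict subadditivity, an active $\fk_S$ has only one nonzero projection. Thus the
right hand side of \eqref{eqi} is $b_{\fm_i}(\xi_i)$. Corollary \ref{mono}, applied in
$\g_i$, gives $b_{\fm_i}(\xi_i)\le b_{\g_i}(\xi_i)$. The sums over $i$ of the two sides
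agree, so each of these inequalities is an equality.
\end{proof}

Let $\fa$ be a simple Lie algebra at a positive integer level, $\fk$ a proper reductive
subalgebra, and $\fp$ its orthocomplement. The associated Kazama--Suzuki coset
\cite{KaSu} is given by the diagonal embedding of $\fk$ in $\g=\fa\oplus so(\fp)$,
where $so(\fp)$ carries the form $\half\tr_\fp(xy)$.

\begin{cor}\label{ks}
If $\fk\cap\g_i=0$ for all $i$, then $\fk$ is closed and not maverick. In particular,
no Kazama--Suzuki coset is maverick.
\end{cor}
\begin{proof}
If $\fk\ne\bar\fk$, Lemma \ref{conf} gives a simple ideal of $\bar\fk$ which lies in
some $\g_i$ and meets $\fk$ nontrivially. So $\fk$ is closed. For $\xi\in\Sigma(\fk)$,
Lemma \ref{split} shows that $\fk$ has no active ideals. Hence
$b_\g(\xi)=b_\fk(\xi)=0$ and $\xi\in P^\vee$, and Corollary \ref{crit} applies.

In a Kazama--Suzuki coset, $\fk\cap so(\fp)=0$. Moreover $\fk\cap\fa$ is the kernel of
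the action of $\fk$ on $\fp$. This is a proper ideal of $\fa$, hence it is zero.
\end{proof}

\subsection{The highest short root}
Assume from now on that $\fk$ is closed and that $\g_i$ is an active ideal of level
one. Then $\xi_i$ is a weight and not a coweight, so $\g_i$ is not simply laced. Let
$\fr$ be the sum of the active ideals of $\fk$ contained in $\g_i$. By
Lemma~\ref{closure}, $\fr$ is closed in $\g$, hence also in $\g_i$.

Let $U$ be the irreducible $\g_i$-module whose highest weight is the highest short
root. It is the top component of a unitary module of level one. Set
\[
X=\{y\in U\mid(L_0^{\g_i}-L_0^\fr)y=0\}.
\]

\begin{lemma}\label{X}
$X\ne0$.
\end{lemma}
\begin{proof}
Let $\fl\subset\g_i$ be the sum of the eigenspaces of $\ad\xi$ with integer
eigenvalue, and put $\gamma=\exp(2\pi\sqrt{-1}\,\xi_i)$. In each type there is a nonzero
vector $y\in U$ killed by $\fl$.

For $so(2n+1)$ we have $\xi_i\in(\half+\Z)^n$. So $\gamma$ fixes a line $\C y$ in
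$U=\C^{2n+1}$ and is $-1$ on its orthocomplement, and $\fl=so(2n)$.

For $sp(2n)$ the eigenvalues of $\xi_i$ on $\C^{2n}$ lie in $\half\Z$. So $\gamma$ is an
involution different from $\pm1$, and $\fl=sp(2p)\oplus sp(2n-2p)$ with $0<p<n$. Here
$U$ consists of the traceless endomorphisms which are self-adjoint for the symplectic
form, and we take for $y$ the traceless part of $\gamma$.

For $F_4$ and $G_2$, the element $\xi_i$ is congruent to a short root modulo
coweights. So $\fl$ has type $B_4$ and $A_2$ respectively, and $y$ spans the trivial
summand in $26=1+9+16$ and $7=1+3+\bar3$.

In all cases $B(\ad\xi)$ is a nonzero scalar on the orthocomplement $\fl^\perp$ of
$\fl$ in $\g_i$, namely $2/9$ for $G_2$ and $1/4$ otherwise. So \eqref{eqi} becomes
\begin{equation}\label{dims}
\frac{\dim\fl^\perp}{1+h^\vee}=
\sum_{\fk_S\subset\fr}\frac{\dim(\fk_S\cap\fl^\perp)}{1+h_S},
\end{equation}
where $h^\vee$ is the dual Coxeter number of $\g_i$. Moreover, the real elements of
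$\fl^\perp$ form an irreducible real module for the compact form of $\fl$. Hence
$\|xy\|^2=a(x,x)$ for all real $x\in\fl^\perp$, with $a$ a constant.

Each $\fk_S\subset\fr$ is stable under $\ad\xi$ and under $*$. So it has an orthonormal
basis of real elements, each lying in $\fl$ or in $\fl^\perp$. It follows that
$\langle y,L_0^{\g_i}y\rangle$ and $\langle y,L_0^\fr y\rangle$ are the two sides of
\eqref{dims} multiplied by $a/2$. By Lemma \ref{pos}, $y\in X$.
\end{proof}

\subsection{The list}
We use the following facts from Dynkin's tables \cite{D}. The index of a module is
normalized so that the defining module of $sl(N)$ has index $1$.
\begin{enumerate}
\item[(D1)] The irreducible modules of index $1$ over simple Lie algebras are the
defining modules of $sl(N)$, $sp(2N)$ and their duals. Those of index $2$ are the
defining modules of $so(N)$, $N\ge5$, the $8$-dimensional spin modules of $so(7)$ and
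$so(8)$, and the $7$-dimensional module of $G_2$.
\item[(D2)] In $F_4$, $E_6$, $E_7$, $E_8$, the centralizer of a subalgebra $G_2^1$ is
respectively $A_1^8$, $A_2^2$, $C_3^1$, $F_4^1$. In $E_6$, $E_7$, $E_8$, the centralizer
of a subalgebra $F_4^1$ is respectively $0$, $A_1^3$, $G_2^1$.
\item[(D3)] The subalgebras $A_1^8\subset F_4$ and $A_1^3\subset G_2$ are unique up to
conjugacy.
\end{enumerate}

The next proposition makes no assumption on the other simple ideals of $\g$ or on
their levels.

\begin{prop}\label{list}
Let $\fk$ be closed, $\xi\in\Sigma(\fk)$, and let $\g_i$ be an active ideal of level
one. Then $\fk$ has an ideal $\fk'\subset\g_i$ such that $(\g_i,\fk')$ appears in
Table 1.
\end{prop}
\begin{proof}
Suppose first that $\g_i=so(2n+1)$. The space $X$ is the kernel of
$D_{\g_i}-D_\fr$ on $U=\C^{2n+1}$. So it is defined over $\R$, hence nondegenerate, and
it is stable under the projection of $\fk$ to $\g_i$. By Lemma \ref{key}, applied to
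$\fr\subset\g_i$, the elements of $\fr^\perp$ have zero matrix coefficients on $X$. This
means that $\fr^\perp$ is orthogonal to $so(X)$, that is, $so(X)\subset\fr$. Thus
$\fk'=so(X)$ is an ideal of $\fk$.

The element $\gamma$ of the previous proof has determinant $1$ on $X$, because $\xi_i$
preserves $X$. It fixes $y\in X$ and is $-1$ on the orthocomplement of $y$. So $\dim X$
is odd. If $\dim X=1$, then $\fr$ kills $y$ and $(D_{\g_i}-D_\fr)y=\half y$, which is
false. Therefore $\dim X=2m+1$ with $m\ge1$.

In the other types we use a conformal embedding $\g_i\oplus\fu\subset\tilde\g$ at level
one, for which
\[
\tilde\g=\g_i\oplus\fu\oplus(U\otimes U')
\]
with $U'$ a nontrivial irreducible $\fu$-module. For $sp(2n)$ we take $\fu=sl(2)$ and
$\tilde\g=so(\C^{2n}\otimes\C^2)$. For $F_4$ and $G_2$ we take the embedding
$F_4\oplus G_2\subset E_8$.

Since $\omega_{\tilde\g}-\omega_{\fr\oplus\fu}=\omega_{\g_i}-\omega_\fr$ and $\fr$ is
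closed in $\g_i$, the closure of $\fr\oplus\fu$ in $\tilde\g$ is
\[
\fc=\fr\oplus\fu\oplus(X\otimes U').
\]
Apply Lemma \ref{conf} to $\fr\oplus\fu\subset\fc$. The simple ideal $\fu$ of
$\fr\oplus\fu$ lies in a simple ideal $\fs$ of $\fc$. This ideal contains
$[\fu,\fc]\supset X\otimes U'$, which is nonzero by Lemma~\ref{X}. So $\fs$ has level
one. The centralizer of $\fu$ in $\fs$ is $\fk'=\fr\cap\fs$, which is an ideal of $\fk$,
and
\begin{equation}\label{sconf}
c(\fk')+c(\fu)=c(\fs).
\end{equation}
It remains to identify $\fs$.

Let $\g_i=sp(2n)$, $n\ge3$. The $\fs$-module $\C^{4n}$ is self-dual of index $2$. It has
no invariants, because $\fu$ has none. As $4n\ge12$, (D1) leaves the following
possibilities: either $\fs=so(4n)$, or $\C^{4n}=E\oplus E^*$ and $\fs$ is $sl(E)$ or
$sp(E)$. In the first case $\fk'=sp(2n)$. In the other two, $E\cong\C^n\otimes\C^2$ as a
$\fu$-module. So $\fk'$ is $sl(n)$ or $so(n)$ respectively, and it acts on $\C^{2n}$ as
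on $\C^n\oplus(\C^n)^*$.

Let $\g_i=F_4$. Then $\fu=G_2$ has index one in $\fs$ and $\fu\ne\fs$. If $\fs$ were
classical, (D1) would give $\fs=so(N)$, $\fu\subset so(7)$ and $\fk'=so(N-7)$. This
contradicts \eqref{sconf}, because $c(G_2)=14/5<7/2=c(so(7))$. So $\fs$ is exceptional,
and (D2) gives the third row of Table 1.

Let $\g_i=G_2$. Then $\fu=F_4$ has index one in $\fs$ and $\fu\ne\fs$. By (D1), $\fs$ is
not classical. By (D2) and \eqref{sconf}, it is not $E_6$, since $26/5<6$. The cases
$E_7$ and $E_8$ give the last row.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
In case (1) we have $P=P^\vee$, and Corollary \ref{crit} applies.

Let $\g$ be as in (2). If $\fk$ is maverick, there is
$\xi\in\Sigma(\fk)\setminus P^\vee$, and Proposition~\ref{list} provides $\fk'$. In the
first row, $\fk=so(X)\oplus\fk''$ with $\fk''\subset so(X^\perp)$. Since $\gamma=-1$ on
$X^\perp$, the component of $\xi$ in $\fk''$ is the required element.

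For the converse, it is enough to find a reductive subalgebra $\fm\subset\fk$ and an
element $\xi\in\fm$ of $P\setminus P^\vee$ with $b_\fm(\xi)=b_\g(\xi)$. Indeed $u_\xi$
is then a vacuum vector for $\fm$ by Corollary \ref{mono}, hence for $\fk$, and
$L^\g(\xi)$ is not a special simple current.

In the first row let $\zeta\in\fk''$ be the given element, and take
$\fm=so(2m+1)\oplus\C\zeta$ and $\xi=(\half,\dots,\half)+\zeta$. Then
$b_\g(\xi)=\frac{2n}{4\cdot2n}=\frac14$ and $b_\fm(\xi)=\frac{2m}{4\cdot2m}=\frac14$.

In the second row $\fk$ contains $\fm=so(n)$. Its Killing form is
$\frac{n-2}2(\cdot,\cdot)$, so $1+h_S=\frac{n+2}4$ for its simple ideals. Take
$\xi\in\fm$ with eigenvalues $\half,-\half,0,\dots,0$ on $\C^n$. This is a short root of
$sp(2n)$, and it is not in $P^\vee$ because $n\ge3$. The operator $\ad\xi$ has $8(n-2)$
eigenvalues in $\half+\Z$ on $\g$, and $2(n-2)$ on $\fm$. So
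$b_\g(\xi)=b_\fm(\xi)=\frac{2(n-2)}{n+2}$.

In the third row $\fk$ contains a subalgebra $\fm=A_1^8$. By (D3) we may assume that
$\fm=so(3)\subset sp(6)\subset F_4$. The element $\xi$ just used is a short root of
$F_4$, so $b_\g(\xi)=\frac{16}{4\cdot10}=\frac25=b_\fm(\xi)$.

In the last row, by (D3), we may assume that $\fk$ contains the subalgebra
$\fm=A_1^3$ attached to a short root $\xi$. Then
$b_\g(\xi)=\frac15\cdot6\cdot\frac29=\frac4{15}$ and
$b_\fm(\xi)=\frac35\cdot2\cdot\frac29=\frac4{15}$.
\end{proof}

\begin{example}
Let $\fk=A_1^3\subset G_2$. The eigenvalues of $L'_0$ on $\fk^\perp$ are $1$ and
$\frac14$, so $\fk$ is closed and there is no intermediate conformal embedding. The
$7$-dimensional module of $G_2$ has conformal weight $\frac25$ at level one. It contains
the adjoint module of $\fk$, which has conformal weight $\frac25$ at level three. This
gives a nonstandard vacuum pair.
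\end{example}

\section{Branching rules}\label{br}
In this section $\g$ and $\fk$ are semisimple. Set $c'=c(\g)-c(\fk)$. The branching
function $\beta^\Lambda_\lambda(\tau)$ is the trace of $e^{2\pi i\tau(L_0'-c'/24)}$ on
the multiplicity space of $L^\fk(\lambda)$ in $L^\g(\Lambda)$. Let $S^\g$, $S^\fk$ be the
modular matrices of the characters of $\ga$, $\ka$. We recall two facts from
\cite[\S2]{KW1} and \cite[Chapter 13]{K}. The first is
\begin{equation}\label{mod}
\beta^\Lambda_\lambda(-1/\tau)=\sum_{\Lambda',\lambda'}
S^\g_{\Lambda,\Lambda'}\,\overline{S^\fk_{\lambda,\lambda'}}\,
\beta^{\Lambda'}_{\lambda'}(\tau).
\end{equation}
The second is that $S^\g_{\Lambda,0}>0$, and that
$S^\g_{\Lambda,\Lambda'}=e^{-2\pi i(\Lambda,\xi)}S^\g_{\Lambda,0}$ when
$L^\g(\Lambda')=L^\g(\xi)$ with $\xi\in P^\vee$. The same holds for $\fk$.

Let $Z=(P^\vee\cap\ft)/Q^\vee_\fk$. This is the fundamental group of the connected
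subgroup with Lie algebra $\fk$ in the adjoint group of $\g$.

\begin{theorem}\label{branch}
Let $\fk$ be closed and not maverick. Then $L^\fk(\lambda)$ occurs in $L^\g(\Lambda)$
if and only if
\begin{equation}\label{cong}
(\Lambda-\lambda,\xi)\in\Z\qquad\text{for all }\xi\in P^\vee\cap\ft .
\end{equation}
In this case, as $s\to0^+$,
\[
\beta^\Lambda_\lambda(is)\sim|Z|\,S^\g_{\Lambda,0}\,S^\fk_{\lambda,0}\,
e^{\pi c'/(12s)}.
\]
\end{theorem}
\begin{proof}
The weights of $L^\g(\Lambda)$ differ from $\Lambda$ by sums of roots, so \eqref{cong}
is necessary. Put $\tau=i/s$ in \eqref{mod} and multiply by $e^{-\pi c'/(12s)}$. As
$s\to0^+$, only the kernel of $L_0'$ contributes to the right hand side. By
Theorem~\ref{main}, the vacuum pairs are indexed by $Z$ and have multiplicity one.
Therefore
\[
\lim_{s\to0^+}e^{-\pi c'/(12s)}\beta^\Lambda_\lambda(is)
=S^\g_{\Lambda,0}\,S^\fk_{\lambda,0}\sum_{\xi\in Z}e^{-2\pi i(\Lambda-\lambda,\xi)} .
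\]
If \eqref{cong} holds, the last sum is $|Z|$. In particular
$\beta^\Lambda_\lambda\ne0$.
\end{proof}

\begin{rem}
When \eqref{cong} holds, every term of the last sum is positive. So the
Kac--Wakimoto hypothesis \cite{KW1} holds in the situation of Theorem \ref{branch},
although it fails in general \cite{X1,X2}. In particular it holds for every closed
semisimple subalgebra of a simply laced semisimple Lie algebra at level one.
\end{rem}

\end{document}
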